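\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{PAC Codes with the Reed--Muller Profile Are Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polarization-adjusted convolutional (PAC) code passes the message through a convolution before applying the polar transform. Ar\i kan asked in 2019 whether such a code, with the information positions of a Reed--Muller code and a suitable convolution, performs well on all channels of a given capacity. We answer this for binary memoryless symmetric channels under optimal decoding. For almost every convolution, a single code of length $n$ attains the normal approximation, up to $O(\log n)$ bits, on all these channels at once. Every fixed convolution achieves capacity on all of them. On the erasure channel, capacity is achieved after an arbitrary upper-triangular pre-transformation. In place of code automorphisms we use nonlinear permutations of the coordinates that change the code, similar to those of Abbe, H\k{a}z\l a and Nachum.
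\end{abstract}

\section{Introduction}

Polarization-adjusted convolutional (PAC) codes were introduced in Ar\i kan's Shannon Lecture~\cite{Ari19}. They place a convolution in front of the transform that generates both polar codes and Reed--Muller (RM) codes. Ar\i kan simulated such a code of length $128$ and rate $1/2$, using a convolution of memory six and the information positions of an RM code. Its error probability on the Gaussian channel nearly matched the normal approximation to the best possible one~\cite{PPV10}. The RM choice of positions does not look at the channel, and this led him to pose the following problem:
\begin{center}
With a suitable convolution, does the PAC code with the RM profile\\ perform well on all channels of a given capacity?
\end{center}

We show that it does, for binary memoryless symmetric (BMS) channels and optimal decoding. Let $m\ge1$ and $n:=2^m$. We identify an integer $0\le i<n$ with the set of ones in its binary expansion, which gives a meaning to $|i|$ and to $j\subseteq i$. Let $G=G_m$ be the $n\times n$ matrix over $\F$ with
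\[
G_{i,j}=1\iff j\subseteq i\;.
\]
The rows with $|i|\ge s$ span the RM code of degree $m-s$, whose minimum distance is $2^s$.

\begin{definition}\label{def:pac}
A \emph{pre-transformation} is an $n\times n$ upper-triangular matrix $T$ over $\F$ with ones on the diagonal. It has \emph{memory at most $\nu$} if $T_{i,j}=0$ for $j>i+\nu$. It is a \emph{convolution} if $T_{i,j}$ depends only on $j-i$. For a set of indices $\cA$, let
\[
C(\cA,T):=\{vTG:\supp v\subseteq\cA\}\;.
\]
We call $\cA$ an \emph{RM profile with threshold $s$} if $\{i:|i|>s\}\subseteq\cA\subseteq\{i:|i|\ge s\}$.
\end{definition}

PAC codes are the case where $T$ is a convolution. General $T$ allows every frozen bit to be an arbitrary linear function of the earlier bits.

\begin{theorem}[Cf.~Theorem~\ref{thm:main}]\label{thm:simple}
Consider codes $C(\cA,T)$ of constant rate with an RM profile.
\begin{enumerate}
\item For every choice of pre-transformations, they achieve capacity on the binary erasure channel (BEC), and the cutoff rate on every BMS channel.
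\item For every choice of pre-transformations of memory $2^{o(\sqrt m)}$, in particular for every fixed convolution, they achieve capacity on every BMS channel.
\item For almost every convolution, they attain the normal approximation up to $O(\log n)$ bits, simultaneously on all BMS channels.
\end{enumerate}
\end{theorem}

All three statements are about the block error probability. We make no claim about the complexity of decoding. We also fall short of the natural common strengthening of the first two statements: for a worst-case $T$ of long memory and a channel other than the BEC, we do not know what happens between the cutoff rate and capacity.

Permutations similar to ours appear in the work of Abbe, H\k{a}z\l a and Nachum~\cite{AHN21}. They study the entropies that arise when the information bits of an RM code are decoded one by one. These entropies add up to the entropy of the noise, and they polarize~\cite{AY19}, so it would suffice to show that they are ordered by degree. To compare two of them, \cite{AHN21} permute the coordinates by maps of the digits such as $z_b\mapsto z_b+z_az_{a'}$. Such a map is not an automorphism of the code, and it does not have to be one.

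Our situation is similar, since the affine automorphisms of RM codes do not in general survive a pre-transformation. We use the maps
\begin{equation}\label{eq:swap}
z_b\mapsto z_b+q(\text{the other digits})
\end{equation}
with an arbitrary function $q$. When $z_b$ is the leading digit, \eqref{eq:swap} changes $T$ and leaves $\cA$ intact. On the BEC we let $q$ depend on the erasure pattern. Together with a correlation inequality, this lets us run polarization at any speed up to its usual one. For a suitable choice of speeds we obtain, for \emph{every} $\cA$ and $T$,
\begin{equation}\label{eq:intro}
H(X\mid Y)\le\sum_{i\in\cA}\zeta^{2^{|i|}}\;,\qquad\text{where $\zeta$ is defined by}\qquad\sum_{i=0}^{n-1}\zeta^{2^{|i|}}=pn\;.
\end{equation}
Here $X$ is a uniform codeword and $Y$ is the output of the BEC with erasure probability $p$. The numbers $\zeta^{2^{|i|}}$ are not the true successive entropies, but they can stand in for them. They add up to the entropy of the noise, they polarize, and they are ordered by degree.

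The other two statements rest on the cyclic shift $j\mapsto j+1$. On the digits it reads $z_b\mapsto z_b+z_1\cdots z_{b-1}$, so it is a composition of maps~\eqref{eq:swap}. A convolution acts on codewords as a sum of powers of this shift.

\subsection{Comparison with earlier work}

The case $T=I$ is that of RM codes. They achieve capacity on the BEC~\cite{KKM17} and on every BMS channel~\cite{RP24,AS23}; see also~\cite{ASSV24,Pfi26}. So capacity with \emph{some} convolution, namely the trivial one, was already known. Those proofs use the affine symmetries of the code, and they do not cover Ar\i kan's convolution. We use the RM theorem as an ingredient of our second statement only. The proof of~\eqref{eq:intro} uses no symmetry and no sharp threshold theorem.

At the second order, the closest result that we know of is the recent bound $n^{-1/2+o(1)}$ on the gap to capacity of RM codes on the BEC~\cite{Opt26}. For $T=I$ it is much stronger than the gap $O(\log m/\sqrt m)$ of our first statement. Our third statement gives the gap $\Theta(n^{-1/2})$ with the optimal constant, on every BMS channel of positive dispersion. This includes the binary symmetric channel.

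Work on pre-transformed codes has focused on their weight distributions. A pre-transformation does not reduce the minimum distance~\cite{LZG19}, and its effect on the words of minimum weight is analyzed in~\cite{RDV23}. We show that it cannot increase the weight enumerator at any point of $[0,1]$. The average weight distribution under a random triangular $T$ is computed recursively in~\cite{LZL21}. Our third statement starts from the same decomposition by the first nonzero position. It passes from weights to errors by the method of Shulman and Feder~\cite{SF99}.

\section{Background and Notation}

\subsection{Our setting}

For a BMS channel $W$, we write $I(W)$ for the capacity, $Z(W):=\sum_y\sqrt{W(y|0)W(y|1)}$ for the Bhattacharyya parameter, and $R_0(W):=1-\log(1+Z(W))$ for the cutoff rate. Sums over outputs become integrals for continuous alphabets. The information density is
\[
\iota(x;y):=\sum_{j}\log\frac{2W(y_j|x_j)}{W(y_j|0)+W(y_j|1)}\;.
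\]
Let $S_n(W):=\iota(0;Y)$, where $Y$ is the output for the zero input. This is a sum of $n$ i.i.d.\ variables with mean $I(W)$. Their variance $V(W)$ is the dispersion.

We write $P_e(C,W)$ for the block error probability of optimal decoding of a uniform codeword. Two more quantities attached to a linear code will be used.

\begin{definition}
The \emph{weight enumerator} of $C$ is $A_C(\lambda):=\sum_{c\in C}\lambda^{\wt(c)}$. For a set of coordinates $E$, let $d_C(E):=\dim\{c\in C:\supp c\subseteq E\}$. The \emph{erasure entropy} is $H(C,p):=\E\, d_C(E)$, where $E$ contains each coordinate independently with probability $p$.
\end{definition}

The erasure entropy is the quantity $H(X\mid Y)$ in~\eqref{eq:intro}. It is nondecreasing in $p$, and it bounds the block error probability on the BEC.

\begin{definition}[Profile and halves]\label{def:halves}
The \emph{profile} of a linear code $C\subseteq\F^n$ is the set of positions that occur as the first nonzero position of a vector $u$ with $uG\in C$. Splitting words as $x=(x^0,x^1)$ according to the leading digit of the coordinate, we let
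\[
C^-:=\{x^0+x^1:x\in C\}\;,\qquad\qquad C^+:=\{v:(v,v)\in C\}\;.
\]
\end{definition}

Since $T$ preserves first nonzero positions, the profile of $C(\cA,T)$ is $\cA$.

\begin{definition}[Controlled swap]
For $q\in\F^{n/2}$, the permutation $\tau_q$ exchanges $x^0_j$ and $x^1_j$ for every $j$ with $q_j=1$.
\end{definition}

This is the map~\eqref{eq:swap} for the leading digit. It preserves $x^0+x^1$ and fixes every word $(v,v)$. Hence
\begin{equation}\label{eq:invariance}
(\tau_qC)^-=C^-\;,\qquad\qquad(\tau_qC)^+=C^+\;.
\end{equation}

\subsection{Miscellaneous notation}

Logarithms are binary, $h$ is the binary entropy function, and $\Phi$ is the standard Gaussian distribution function. We put $0^0=1$. By $B_m$ we denote a binomial variable with parameters $m$ and $1/2$. The dimension of a code is $k$ and its rate is $R=k/n$. Finally,
\[
p_m(\zeta):=\frac1n\sum_{i=0}^{n-1}\zeta^{2^{|i|}}=\E\,\zeta^{2^{B_m}}\;.
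\]

\section{Preliminaries}

The one deep result that we import is the capacity theorem for RM codes. Vanishing block error is due to Abbe and Sandon~\cite{AS23}. The uniform version below follows from Theorem~1.1 in~\cite{Pfi26}.

\begin{theorem}\label{thm:rm}
For every $\gamma>0$ there are $c_0>0$ and $m_0$ with the following property. If $m\ge m_0$, $W$ is a BMS channel, and $C$ is an RM code of length $2^m$ and rate at most $I(W)-\gamma$, then $P_e(C,W)\le\exp(-2^{c_0\sqrt m})$.
\end{theorem}

The next inequality is due to Samorodnitsky. A short proof is included in Section~\ref{sec:sam}.

\begin{theorem}[\cite{Sam20}, see also~\cite{HSS21}]\label{thm:sam}
For every linear code $C$ and $0\le p\le1$, we have $\log A_C(2^p-1)\le H(C,p)$.
\end{theorem}

We use the following standard bounds without proof. For the last one see~\cite{Ari09}.

\begin{fact}\label{fac:channel}
Let $C$ be linear, let $W$ be a BMS channel, and let $Y$ be its output for the zero input. Then:
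\begin{enumerate}
\item $P_e(C,W)\le\Pr[\iota(c;Y)\ge\iota(0;Y)\text{ for some nonzero }c\in C]$.
\item $\Pr[\iota(c;Y)\ge\iota(0;Y)]\le Z(W)^{\wt(c)}$ for every word $c$.
\item $Z(W)^2+I(W)^2\le1$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fac:profile}
We have $G^2=I$. If $C$ has profile $\cA$, then $C^-$ has profile $\{i<n/2:i\in\cA\}$ and $C^+$ has profile $\{i<n/2:i+n/2\in\cA\}$, where $i\ge0$.
\end{fact}
\begin{proof}
The matrix $G_m$ is the $m$-th Kronecker power of the involution $G_1$. If $x=uG_m$, then
\begin{equation}\label{eq:plotkin}
x^0+x^1=u^0G_{m-1}\;,\qquad\qquad x^1=u^1G_{m-1}\;.
\end{equation}
The first nonzero position of $u$ is that of $u^0$ if $u^0\ne0$. Otherwise $x^0=x^1$, and it is that of $u^1$ shifted by $n/2$.
\end{proof}

\begin{fact}\label{fac:coset}
Let $f(x)=\prod_j\lambda_j^{x_j}$ with all $\lambda_j\in[0,1]$. The sum of $f$ over a coset of a subspace is at most its sum over the subspace.
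\end{fact}
\begin{proof}
Since $\lambda^{x}=\frac{1+\lambda}2+\frac{1-\lambda}2(-1)^x$, the function $f$ is a nonnegative combination of characters. The claim holds for each character.
\end{proof}

Every value of $B_m$ has probability at most $1/\sqrt m$. So an RM profile with rate $R$ and threshold $s$ satisfies, for every integer $L\ge0$,
\begin{equation}\label{eq:layers}
\Pr[B_m\ge s-L]\le R+\frac{L+1}{\sqrt m}\;.
\end{equation}
Moreover, if $R$ is bounded away from $1$, then $s\ge m/3$ for large $m$, because $\Pr[B_m>s]\le R$. Our last fact says that an RM profile is evenly spread. It is proved in Section~\ref{sec:even}.

\begin{fact}\label{fac:even}
Let $n_0$ be the largest power of two not exceeding $n/m^2$. For every $\eta>0$ and all large $m$, every RM profile $\cA$ of rate $R$ satisfies $\big||\cA\cap J|-R|J|\big|\le\eta|J|$ for every initial or final segment $J$ of $\{0,\dots,n-1\}$ with $|J|\ge n_0$.
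\end{fact}

\section{Our Result}

\begin{theorem}\label{thm:main}
Let $\cA$ be an RM profile of size $k=Rn$ and let $C=C(\cA,T)$.
\begin{enumerate}
\item Let $T$ be arbitrary. Put $\gamma:=I(W)-R$ if $W$ is a BEC, and $\gamma:=R_0(W)-R$ if $W$ is any other BMS channel. If $\gamma>0$, then
\[
P_e(C,W)\le n\exp\big(-2^{\gamma\sqrt m-3}\big)\;.
\]
\item For every $\gamma>0$ there are $c>0$ and $m_0$ such that the following holds for $m\ge m_0$. If $T$ has memory at most $2^{\gamma\sqrt m/4}$, then every BMS channel with $I(W)\ge R+\gamma$ satisfies
\[
P_e(C,W)\le\exp\big(-2^{c\sqrt m}\big)\;.
\]
\item For every $\delta>0$ there is $m_0$ such that the following holds for $m\ge m_0$ and $\delta\le R\le1-\delta$. For all but a $1/n$ fraction of the $2^{n-1}$ convolutions $T$, every BMS channel with $I(W)\ge\delta$ satisfies
\begin{equation}\label{eq:dispersion}
P_e(C,W)\le\Pr\big[S_n(W)\le k+6\log n\big]+\frac2n\;.
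\end{equation}
\end{enumerate}
\end{theorem}

In the third part the exceptional convolutions do not depend on the channel. The bound is optimal up to the multiple of $\log n$. Indeed, by Wolfowitz's converse (see~\cite{PPV10}), every code with $2^k$ words has error probability at least $\Pr[S_n(W)\le k-\log n]-1/n$ on a BMS channel. If $V(W)>0$, $0<\eps<1$ and $n$ is large, then~\eqref{eq:dispersion} gives $P_e(C,W)\le\eps$ whenever
\begin{equation}\label{eq:normal}
k\le nI(W)+\sqrt{nV(W)}\,\Phi^{-1}(\eps)-7\log n\;.
\end{equation}
This deduction is in Section~\ref{sec:normal}.

On the way we prove two inequalities that hold for all linear codes of length $2^m$, with no error terms.

\begin{theorem}\label{thm:ineq}
Let $C\subseteq\F^n$ be a linear code with an arbitrary profile $\cA$. Then, for all $\zeta,\lambda\in[0,1]$,
\begin{align}
H\big(C,p_m(\zeta)\big)&\le\sum_{i\in\cA}\zeta^{2^{|i|}}\;,\label{eq:entropy}\\
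A_C(\lambda)&\le A_{C(\cA,I)}(\lambda)\;.\label{eq:enumerator}
\end{align}
\end{theorem}

By~\eqref{eq:enumerator}, no pre-transformation of a polar code or an RM code makes its Bhattacharyya union bound worse, on any BMS channel and at any length.

\section{Proof Outline}

\subsection{Warm-up: slow polarization for \texorpdfstring{$m=2$}{m=2}}

One step of ordinary polarization on the BEC gives
\[
H(C,p)\le H(C^-,2p-p^2)+H(C^+,p^2)\;.
\]
This is of no use for an RM profile. The rates of $C^-$ and $C^+$ differ by $O(1/\sqrt m)$, while the two erasure probabilities differ by a constant. We will show that a shorter step is also allowed.

\begin{lemma}\label{lem:split}
For every linear code $C\subseteq\F^n$, every $0\le p\le 1$ and every $0\le t\le p(1-p)$,
\[
H(C,p)\le H(C^-,p+t)+H(C^+,p-t)\;.
\]
\end{lemma}

So $p$ may be split into any two numbers with average $p$, as long as the smaller one is at least $p^2$. For example, start with $p=17/64$ and split it into $3/8$ and $5/32$. Then split $3/8$ into $1/2$ and $1/4$, and split $5/32$ into $1/4$ and $1/16$. All three steps are allowed. The indices $00,01,10,11$ receive the values
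\[
\frac12\;,\qquad\frac14\;,\qquad\frac14\;,\qquad\frac1{16}\;.
\]
These depend only on the number of ones. This is~\eqref{eq:entropy} for $m=2$ and $\zeta=1/2$.

\subsection{Proof sketch}

The first part of Theorem~\ref{thm:main} follows by iterating Lemma~\ref{lem:split}. Channels other than the BEC are then handled by Theorem~\ref{thm:sam}.

For the second part, note that the cyclic shift is piecewise affine. On the coordinates that end in a one followed by exactly $\ell$ zeros, subtracting $1$ flips the last $\ell+1$ digits and does nothing else. This suggests decoding these classes of coordinates one after another. To accommodate memory up to $2^t$, we cut a word into consecutive blocks $x_{[a]}$ of length $2^t$, for $0\le a<2^{m-t}$, and classify the block indices. The next lemma shows that each stage only has to decode ordinary RM codes.

\begin{lemma}\label{lem:stages}
Let $\cA\subseteq\{i:|i|\ge s\}$, and let $T$ have memory at most $2^t$, where $t<s\le m$. Let $x\in C(\cA,T)$.
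\begin{enumerate}
\item Let $0\le\ell<m-t$, and suppose that $x_{[a]}=0$ whenever $2^\ell\nmid a$. Fix a position within a block. The entries of the blocks $x_{[2^\ell(2e+1)]}$ in this position, listed by $e$, form a word in the span of the rows $e'$ of $G_{m-t-\ell-1}$ with $|e'|\ge s-t-1$.
\item If $x_{[a]}=0$ for all $a\ne0$, then $x=0$.
\end{enumerate}
\end{lemma}

For the third part, we use that the spaces spanned by the last rows of $G$ are invariant under the cyclic shift, although the code is not. This leads to a dichotomy. At each weight, a random PAC code has either about as few words as a random linear code, or too few to matter.

\begin{lemma}\label{lem:spectrum}
Let $\delta,\eps>0$, let $m$ be large enough, and let $\cA$ be an RM profile of rate $R\in[\delta,1-\delta]$. Let $\bar A_w$ be the expected number of words of weight $w$ in $C(\cA,T)$ for a uniformly random convolution $T$. Then, for every $1\le w\le n$,
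\[
\bar A_w\le n^3\binom nw2^{k-n}\qquad\text{or}\qquad\bar A_w\le n2^{\eps w}\;.
\]
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

We prove Lemma~\ref{lem:split} and Theorem~\ref{thm:ineq} first, then Lemmas~\ref{lem:stages} and~\ref{lem:spectrum}. The last subsection combines them.

\subsection{Proof of Lemma~\ref{lem:split}}

We first make the two erasures in each pair $(x^0_j,x^1_j)$ positively correlated, and then sort them by a controlled swap.

Write $C_E$ for the subcode supported in $E$. Since $C_E\cap C_F=C_{E\cap F}$ and $C_E+C_F\subseteq C_{E\cup F}$, we have
\begin{equation}\label{eq:super}
d_C(E)+d_C(F)\le d_C(E\cup F)+d_C(E\cap F)\;.
\end{equation}
Positive correlation increases the mean of such a function; this is classical~\cite{Tch80}, and we spell out the case we need. Erase the pairs independently of each other. In the $j$-th pair, erase both coordinates with probability $p-t_j$, only the first with probability $t_j$, only the second with probability $t_j$, and neither with probability $1-p-t_j$. When all $t_j$ equal $p(1-p)$, this is the BEC.

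Let $\alpha,\beta$ be the coordinates of the $j$-th pair, and let $F$ be the erased set outside of it. The mean of $d_C(E)$ is an affine function of $t_j$ with slope
\[
\E\big[d_C(F\cup\{\alpha\})+d_C(F\cup\{\beta\})-d_C(F\cup\{\alpha,\beta\})-d_C(F)\big]\;.
\]
By~\eqref{eq:super} the slope is at most zero. Lowering the $t_j$ to $t$ one at a time, we obtain $H(C,p)\le\E\,d_C(E)$, where now $E$ is drawn with all $t_j=t$.

Let $E_\cup$ be the set of pairs with at least one erasure, and $E_\cap$ the set of pairs with two. Each of these sets is i.i.d., with densities $p+t$ and $p-t$, respectively. Let $q$ be the indicator of the pairs in which only the second coordinate is erased. Then $\tau_qE$ consists of $E_\cup$ in the first half and $E_\cap$ in the second half.

Consider the words $x\in\tau_qC$ that are supported in $\tau_qE$. They form a space of dimension $d_C(E)$. By~\eqref{eq:invariance}, the map $x\mapsto x^0+x^1$ sends them to words of $C^-$ supported in $E_\cup$. Its kernel consists of words $(v,v)$ with $v\in C^+$ supported in $E_\cap$. Hence
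\[
d_C(E)\le d_{C^-}(E_\cup)+d_{C^+}(E_\cap)\;,
\]
and the lemma follows by taking expectations.\qed

\subsection{Proof of Theorem~\ref{thm:ineq}}

\begin{proof}[Proof of~\eqref{eq:entropy}]
We use induction on $m$, for all $\zeta$ at once. For codes of length one we have $p_0(\zeta)=\zeta$, and equality holds. For the inductive step, let $a:=p_{m-1}(\zeta)$ and $b:=p_{m-1}(\zeta^2)$. Conditioning on the leading digit gives $p:=p_m(\zeta)=(a+b)/2$.

The numbers $a$ and $b$ are the first and second moments of the variable $\zeta^{2^{B_{m-1}}}\in[0,1]$, so $a^2\le b\le a$. Put $t:=(a-b)/2\ge0$. Then $p-t=b\ge a^2\ge p^2$, that is, $t\le p(1-p)$. By Lemma~\ref{lem:split}, Fact~\ref{fac:profile} and the inductive hypothesis,
\[
H(C,p)\le H(C^-,a)+H(C^+,b)\le\sum_{i\in\cA,\ i<n/2}\zeta^{2^{|i|}}+\sum_{i\in\cA,\ i\ge n/2}(\zeta^2)^{2^{|i|-1}}=\sum_{i\in\cA}\zeta^{2^{|i|}}\;.\qedhere
\]
\end{proof}

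\begin{proof}[Proof of~\eqref{eq:enumerator}]
The halves in Definition~\ref{def:halves} can be formed with respect to any digit $b$, and~\eqref{eq:plotkin} remains true. With these halves, let
\[
\sigma_bC:=\{(y+v,v):y\in C^-,\ v\in C^+\}\;.
\]
We claim that $A_C(\lambda)\le A_{\sigma_bC}(\lambda)$. Fix $y\in C^-$. The words $(y+v,v)$ of $C$ are those with $v$ in a certain coset of $C^+$, and the words of $\sigma_bC$ are those with $v\in C^+$. Changing $v$ on the support of $y$ is a controlled swap, so it does not change the weight. Explicitly,
\[
\lambda^{\wt(y+v,v)}=\lambda^{\wt(y)}\prod_{j:\,y_j=0}(\lambda^2)^{v_j}\;.
\]
Applying Fact~\ref{fac:coset} and summing over $y$ proves the claim.

Now apply $\sigma_b$ for all digits, from the leading one down. By~\eqref{eq:plotkin}, $\sigma_b$ replaces the coefficient space $U=\{u:uG\in C\}$ by
\[
\{(u^0,0):u\in U\}+\{u\in U:u^0=0\}\;.
\]
Suppose that after $r$ steps $U$ is a direct sum of spaces supported on the $2^r$ dyadic intervals of length $n/2^r$. The next step acts on each summand separately. It replaces the summand by its projection to the first half of the interval, plus its subspace that vanishes on that half. This gives the direct sum structure for $r+1$ and preserves the set of first nonzero positions. After $m$ steps, $U$ is spanned by the unit vectors indexed by $\cA$, so the code is $C(\cA,I)$.
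\end{proof}

\subsection{Proof of Lemma~\ref{lem:stages}}

Write $x=uG$ and $u=vT$ with $\supp v\subseteq\cA$. Since $G_m=G_{m-t}\otimes G_t$ is an involution,
\begin{equation}\label{eq:blocks}
x_{[a]}=\sum_{a'\supseteq a}u_{[a']}G_t\;,\qquad\qquad u_{[a]}=\sum_{a'\supseteq a}x_{[a']}G_t\;.
\end{equation}
By the bound on the memory, there are matrices $T_a$ and $T'_a$, with $T_a$ invertible, such that
\begin{equation}\label{eq:band}
u_{[a]}=v_{[a]}T_a+v_{[a-1]}T'_a\;,
\end{equation}
where $v_{[-1]}:=0$. Finally, the assumption on $\cA$ gives
\begin{equation}\label{eq:weight}
v_{[a]}\ne0\implies|a|\ge s-t\;.
\end{equation}

For the first statement, note that if $2^\ell\nmid a$ and $a'\supseteq a$, then $2^\ell\nmid a'$. By~\eqref{eq:blocks}, we therefore have $u_{[a]}=0$ whenever $2^\ell\nmid a$.

Let $a=2^\ell(2e+1)$ and suppose that $u_{[a]}\ne0$. We show that $|e|\ge s-t-1$. If $v_{[a]}\ne0$, this follows from~\eqref{eq:weight}. Otherwise $v_{[a-1]}\ne0$ by~\eqref{eq:band}. Every $a'$ with $a-2^\ell<a'<a$ has $u_{[a']}=0$, so by~\eqref{eq:band}, $v_{[a']}\ne0$ implies $v_{[a'-1]}\ne0$. Going down from $a-1$, we reach $v_{[a-2^\ell]}\ne0$. Since $a-2^\ell=2^{\ell+1}e$, \eqref{eq:weight} gives $|e|\ge s-t$.

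The multiples of $2^\ell$ that contain $2^\ell(2e+1)$ are the numbers $2^\ell(2e'+1)$ with $e'\supseteq e$. So, for every $e$, \eqref{eq:blocks} becomes
\[
x_{[2^\ell(2e+1)]}=\sum_{e'\supseteq e,\ |e'|\ge s-t-1}u_{[2^\ell(2e'+1)]}G_t\;.
\]
Reading this identity in a fixed position of the block proves the first statement.

For the second statement, \eqref{eq:blocks} gives $u_{[a]}=0$ for $a\ne0$. Also $v_{[0]}=0$ by~\eqref{eq:weight}, so $u_{[0]}=0$.\qed

\subsection{Proof of Lemma~\ref{lem:spectrum}}

Identify a word $x$ with $\sum_jx_jD^j$ in the ring $\F[D]/(D^n+1)$, so that multiplication by $D$ is the cyclic shift. Put $\pi:=1+D$, and note that $\pi^n=0$. By Lucas' theorem, row $i$ of $G$ is $\pi^i$; this description goes back to~\cite{MCJ73}. A convolution with $T_{i,j}=g_{j-i}$ therefore multiplies each word of $C(\cA,I)$ by $g=\sum_jg_j\pi^j$. For a uniform convolution, $g$ is a uniform unit of the ring.

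Let $P_i$ be the ideal generated by $\pi^i$, which has dimension $n-i$. Let $M_i$ be the number of its words of weight $w$, and let $k_i:=|\{j\in\cA:j<i\}|$. For $i\in\cA$, there are $2^{k-k_i-1}$ messages with first nonzero position $i$. The codeword of each is $\pi^i$ times a uniform unit, so it is uniform on the $2^{n-i-1}$ elements of $P_i\setminus P_{i+1}$. Hence
\begin{equation}\label{eq:average}
\bar A_w\le\sum_{i\in\cA}\mu_i\;,\qquad\qquad\mu_i:=2^{(k-k_i)-(n-i)}M_i\;.
\end{equation}
Let $\omega:=w/n$, and take $n_0$ from Fact~\ref{fac:even}. We need three bounds on $M_i$.

First, $P_i$ is invariant under the cyclic shift. So in a uniform word of weight $w$ from $P_i$, if there is one, each coordinate has entropy $h(\omega)$. The word is determined by the $n-i$ coordinates of an information set. Therefore
\begin{equation}\label{eq:M1}
M_i\le2^{(n-i)h(\omega)}\qquad\text{for all }i\;.
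\end{equation}

Second, $\pi^{n-n_0}=1+D^{n_0}+\dots+D^{n-n_0}$, so the words of $P_{n-n_0}$ have period $n_0$. Such a word of weight $w$ has $wn_0/n\le w/m^2$ ones in each period. Therefore
\begin{equation}\label{eq:M2}
M_i\le n^{w/m^2}=2^{w/m}\qquad\text{for }i\ge n-n_0\;.
\end{equation}

Third, let $i\le n_0$. Membership in $P_i$ depends only on the remainder modulo $\pi^{n_0}=1+D^{n_0}$, and $2^{n_0-i}$ remainders are allowed. For a word with i.i.d.\ Bernoulli$(\omega)$ entries, the $n_0$ coefficients of the remainder are independent, and each is a sum of $n/n_0\ge m^2$ entries. Each word of weight $w$ has probability $2^{-nh(\omega)}$. Therefore
\begin{equation}\label{eq:M3}
M_i\le2^{nh(\omega)-i}\big(1+|1-2\omega|^{m^2}\big)^{n_0}\qquad\text{for }i\le n_0\;.
\end{equation}

Let $\omega_0\in(0,1/2)$ satisfy $h(\omega_0)=\delta/2$. We apply Fact~\ref{fac:even} with $\eta:=\min(\delta/2,\eps\omega_0/2)$. Put $\Delta:=h(\omega)-(1-R)$ and consider two cases.

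\begin{itemize}
\item Suppose that $\Delta\ge\eta$. Then $\omega_0\le\omega\le1-\omega_0$, so the last factor in~\eqref{eq:M3} is at most $2$ for large $m$. This gives $\mu_i\le2\cdot2^{k-n+nh(\omega)}$ for $i\le n_0$. For $i>n_0$ we have $k_i\ge(R-\eta)i\ge(1-h(\omega))i$, so~\eqref{eq:M1} gives
\[
\mu_i\le2^{k-n+nh(\omega)}\cdot2^{(1-h(\omega))i-k_i}\le2^{k-n+nh(\omega)}\;.
\]
Since $2^{nh(\omega)}\le(n+1)\binom nw$ and $2n(n+1)\le n^3$, \eqref{eq:average} gives the first bound of the lemma.

\item Suppose that $\Delta<\eta$. For $i\ge n-n_0$ we use $k-k_i\le n-i$ and~\eqref{eq:M2} to get $\mu_i\le2^{w/m}\le2^{\eps w}$. For $i<n-n_0$ we have $k-k_i\le(R+\eta)(n-i)$, so~\eqref{eq:M1} gives $\mu_i\le2^{(n-i)(\Delta+\eta)}$. If $\Delta\le-\eta$, this is at most $1$. Otherwise $h(\omega)>\delta/2$, so $w\ge\omega_0n$ and $\mu_i\le2^{2\eta n}\le2^{\eps w}$. Now~\eqref{eq:average} gives the second bound.\qed
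\end{itemize}

\subsection{Proof of Theorem~\ref{thm:main}}

Throughout, $s$ is the threshold of $\cA$.

\paragraph{Part 1.} If $\gamma\sqrt m<2$, the claimed bound exceeds $1$. Otherwise, let $L:=\lfloor\gamma\sqrt m\rfloor-2\ge0$ and $\zeta:=\exp(-2^{L-s})$. Using $1-e^{-x}\le\min(1,x)$ and~\eqref{eq:layers},
\[
1-p_m(\zeta)\le\E\min\big(1,2^{B_m-s+L}\big)\le\Pr[B_m\ge s-L]+\frac1{\sqrt m}\sum_{j\ge1}2^{-j}\le R+\frac{L+2}{\sqrt m}\le R+\gamma\;.
\]
So $p:=1-R-\gamma$ is at most $p_m(\zeta)$. Every $i\in\cA$ has $|i|\ge s$, and hence~\eqref{eq:entropy} gives
\[
H(C,p)\le n\exp(-2^L)\le n\exp\big(-2^{\gamma\sqrt m-3}\big)\;.
\]
It remains to check that $P_e(C,W)\le H(C,p)$. If $W$ is a BEC, then $p$ is its erasure probability and we are done. Otherwise $Z(W)=2^p-1$, and Fact~\ref{fac:channel} and Theorem~\ref{thm:sam} give
\[
P_e(C,W)\le A_C(Z(W))-1\le2^{H(C,p)}-1\;.
\]
We may assume $H(C,p)\le1$, and then the right-hand side is at most $H(C,p)$.

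\paragraph{Part 2.} We may assume that $\cA$ is nonempty, so that $s\le m$. Let $t:=\lceil\gamma\sqrt m/4\rceil$. Since $R\le1-\gamma$, for large $m$ we have $s\ge m/3>t$, and Lemma~\ref{lem:stages} applies.

We decode in stages $\ell=0,\dots,m-t-1$. Before stage $\ell$ we know the blocks $x_{[a]}$ with $2^\ell\nmid a$. Choose, by a fixed rule, a codeword $\tilde x$ that agrees with them. By Lemma~\ref{lem:stages}, the blocks of $x+\tilde x$ with indices $2^\ell(2e+1)$ form $2^t$ words of an RM code. We remove $\tilde x$ using the symmetry of the channel and decode these words separately by maximum likelihood, breaking ties at random. After the last stage, the second statement of the lemma shows that $x$ is determined.

The probability of failure is at most the sum of the error probabilities of the component decoders, each given the true earlier blocks. Each such decoder has the error probability of its RM code, whichever word was sent. A component code has length $2^{m'}$ with $m'<m$. By~\eqref{eq:layers}, for large $m$ its rate is
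\[
\Pr[B_{m'}\ge s-t-1]\le\Pr[B_m\ge s-t-1]\le R+\frac{t+2}{\sqrt m}\le I(W)-\frac\gamma2\;.
\]
It is the zero code unless $m'\ge s-t-1\ge m/4$. There are at most $mn$ components. By Theorem~\ref{thm:rm} with gap $\gamma/2$, the total error is at most $mn\exp(-2^{c_0\sqrt m/2})$. This proves the claim with $c=c_0/3$.

\paragraph{Part 3.} Choose $\eps>0$ such that $\rho:=2^\eps\sqrt{1-\delta^2}<1$. Call a weight $w\ge1$ \emph{ordinary} if the first bound of Lemma~\ref{lem:spectrum} holds for it, and \emph{rare} otherwise. Let $A_w$ be the number of words of weight $w$ in $C$. By Markov's inequality and a union bound, all but a $1/n$ fraction of the convolutions satisfy $A_w\le n^2\bar A_w$ for all $1\le w\le n$. Fix such a convolution. This choice does not involve the channel.

Let $I(W)\ge\delta$, let $Y$ be the output for the zero input, and put $\theta:=k+6\log n$. The noise is invariant under all permutations of the coordinates, so $\beta_w:=\Pr[\iota(c;Y)>\theta]$ depends only on $w=\wt(c)$. By Fact~\ref{fac:channel},
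\[
P_e(C,W)\le\Pr[S_n(W)\le\theta]+\sum_{w\text{ ordinary}}A_w\beta_w+\sum_{w\text{ rare}}A_wZ(W)^w\;.
\]
For every output $y$ we have $\sum_{x\in\F^n}2^{\iota(x;y)}=2^n$, so at most $2^{n-\theta}$ words $x$ satisfy $\iota(x;y)>\theta$. Hence $\sum_w\binom nw\beta_w\le2^{n-\theta}$, and the ordinary weights contribute at most $n^52^{k-\theta}=1/n$.

Letting $\lambda\to0$ in~\eqref{eq:enumerator} shows that $C$ has minimum distance at least $2^s\ge n^{1/3}$. Also $Z(W)\le\sqrt{1-\delta^2}$. So the rare weights contribute at most $n^4\rho^{n^{1/3}}$, which is at most $1/n$ for large $m$.\qed

\section{Lower Bound}

The first part of Theorem~\ref{thm:main} gives vanishing error on the BEC at a gap $O(\log m/\sqrt m)$ to capacity. We obtained it from one particular choice of steps in Lemma~\ref{lem:split}. Here we show that no other choice can gain more than the logarithmic factor. This is a limit of the method, and it says nothing against the codes.

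A \emph{schedule} assigns a number $p_\alpha\in[0,1]$ to each binary string $\alpha$ of length at most $m$, such that
\[
p_\alpha=\frac{p_{\alpha0}+p_{\alpha1}}2\;,\qquad\qquad p_\alpha^2\le p_{\alpha1}\le p_\alpha
\]
for all strings of length less than $m$. Let $p$ be its value at the empty string. Iterating Lemma~\ref{lem:split} along the schedule gives $H(C,p)\le\sum_{i\in\cA}p_i$, where indices are read as strings of length $m$.

\begin{theorem}
Let $\cA=\{i:|i|\ge s\}$ have rate $R$, where $1\le s\le m$, and let $M:=\binom{m-1}{s-1}$. Every schedule with $\sum_{i\in\cA}p_i\le1$ satisfies
\[
p\le1-R-\frac{M-2\sqrt M-1}{n}\;.
\]
\end{theorem}

For rates bounded away from $0$ and $1$, we have $M/n=\Theta(1/\sqrt m)$.

\begin{proof}
Consider the $M$ strings $\alpha$ of length $m-1$ with $s-1$ ones. For each of them, $\alpha1\in\cA$, $\alpha0\notin\cA$, and $p_{\alpha0}\le2p_\alpha\le2\sqrt{p_{\alpha1}}$. By Cauchy--Schwarz, the values $p_{\alpha0}$ add up to at most $2\sqrt M$. The other $(1-R)n-M$ indices outside $\cA$ have values at most $1$. The indices in $\cA$ contribute at most $1$ in total. Since the values at all indices add up to $pn$, the claim follows.
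\end{proof}

\section{Remaining Proofs}

\subsection{Proof of Theorem~\ref{thm:sam}}\label{sec:sam}

For $\lambda\in[0,1]^n$, let $\Psi(\lambda):=\log\sum_{c\in C}\prod_j\lambda_j^{c_j}$. As a function of a single $\lambda_j$, it equals a constant plus $\log(1+a\lambda_j)$. Here $a\in[0,1]$ by Fact~\ref{fac:coset}, because the codewords with $c_j=1$, if any, form a coset of those with $c_j=0$.

The function $(1+a)^p$ is concave in $a$, and it agrees with $1+a(2^p-1)$ at $a=0$ and $a=1$. Hence $\log(1+a(2^p-1))\le p\log(1+a)$. So replacing $\lambda_j=2^p-1$ by an independent Bernoulli$(p)$ variable does not decrease the mean of $\Psi$. After all $n$ replacements, the mean is $H(C,p)$.\qed

\subsection{Proof of Fact~\ref{fac:even}}\label{sec:even}

Let $j:=\lceil3\log m\rceil$, and split the indices into $2^j$ intervals according to their leading $j$ digits. In each interval the density of $\cA$ lies between $\Pr[B_{m-j}>s]$ and $\Pr[B_{m-j}\ge s-j]$. These two numbers differ by at most $(j+1)/\sqrt{m-j}$. The rate $R$ is the average of the densities, so it lies between them too.

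The segment $J$ is a union of such intervals and a remainder of size at most $n/m^3\le2|J|/m$. Therefore
\[
\big||\cA\cap J|-R|J|\big|\le\left(\frac{j+1}{\sqrt{m-j}}+\frac2m\right)|J|\;,
\]
which is at most $\eta|J|$ for large $m$.\qed

\subsection{Derivation of~\texorpdfstring{\eqref{eq:normal}}{the normal approximation}}\label{sec:normal}

Each summand $\xi$ of $S_n(W)$ satisfies $\xi\le1$ and $\E\,2^{-\xi}\le1$, so it has a finite third moment. Assume~\eqref{eq:normal}. By the Berry--Esseen theorem, the right-hand side of~\eqref{eq:dispersion} is at most
\[
\Phi\left(\Phi^{-1}(\eps)-\frac{\log n}{\sqrt{nV(W)}}\right)+O\left(\frac1{\sqrt n}\right)\;,
\]
where the implied constant depends on $W$. The first term is $\eps-\Omega(\log n/\sqrt n)$, so the sum is at most $\eps$ for large $n$.

\end{document}
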